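\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}

\title{Monochromatic cycles in graphs with large minimum degree:\\
a short proof without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schelp asked which Ramsey properties of complete graphs are shared by all graphs of large minimum degree. Balogh, Kostochka, Lavrov and Liu gave a sharp answer for long paths and cycles. They showed that if $n=3t+r$ is large, $0\le r\le 2$, and the edges of an $n$-vertex graph of minimum degree at least $(3n-1)/4$ are $2$-colored, then one color class contains cycles of all lengths from $3$ to $2t+r$ or of all even lengths from $4$ to $2t+2$. Their proof relies on the Regularity Lemma and on a stability theorem for connected matchings.

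We give a short proof that needs neither. We assign each vertex to its majority color, and in each color we study systems of disjoint paths whose ends are assigned to that color. Only classical results are quoted.

\medskip\noindent
{\small{\em Mathematics Subject Classification}: 05C38, 05C55, 05C35.}\\
{\small{\em Key words and phrases}: monochromatic cycles, minimum degree, linear forests.}
\end{abstract}

\section{Introduction}

This paper is about long monochromatic cycles in dense graphs. Given a red-blue coloring of the edges of a graph $G$, we write $R$ and $B$ for the spanning subgraphs formed by the red and the blue edges.

The order of a graph $H$ is denoted by $|H|$, and $H[X,Y]$ is the bipartite graph formed by the edges of $H$ between disjoint sets $X$ and $Y$. A path may consist of a single vertex, and its {\em length} is its number of edges. A {\em linear forest} is a union of vertex-disjoint paths. We call $H$ {\em pancyclic} if it has cycles of all lengths from $3$ to $|H|$.

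By a theorem of Gerencs\'er and Gy\'arf\'as~\cite{GG}, every $2$-edge-colored $K_{3k-1}$ has a monochromatic path on $2k$ vertices. Li, Nikiforov and Schelp~\cite{LNS} studied monochromatic cycles when the complete graph is replaced by a graph of large minimum degree, and Schelp proposed the following.

\begin{conjecture}[\cite{Schelp}]\label{conj-path}
For large $k$, every $2$-edge-colored graph $G$ with $|G|=3k-1$ and $\delta(G)>3|G|/4$ has a monochromatic path on $2k$ vertices.
\end{conjecture}

Approximate versions were obtained by Gy\'arf\'as and S\'ark\"ozy~\cite{GS} and by Benevides, \L uczak, Scott, Skokan and White~\cite{BLSSW}. The latter authors also predicted the exact answer for cycles.

\begin{conjecture}[\cite{BLSSW}]\label{conj-cycle}
Every $2$-edge-colored graph $G$ with $|G|=3t+r$, $0\le r\le2$, and $\delta(G)\ge 3|G|/4$ has a monochromatic cycle on at least $2t+r$ vertices.
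\end{conjecture}

Balogh, Kostochka, Lavrov and Liu~\cite{BKLL} settled both conjectures for large graphs by proving Theorem~\ref{main} below. They apply the Regularity Lemma, and then a stability lemma from~\cite{BLSSW}, which they first extend to edges carrying both colors. One of its three outcomes is handled by the connected matching method, and the other two by separate analyses of near-extremal colorings. We know of no other proof. The recent work of Katz, Pavez-Sign\'e and Skokan~\cite{KPS} on Schelp's question for trees also proceeds by regularity and stability.

\section{Results}

We give a new proof of the main theorem of~\cite{BKLL}, in its full form.

\begin{theorem}[Theorem 2.1 in \cite{BKLL}]\label{main}
Let $n=3t+r$ be sufficiently large, with $r\in\{0,1,2\}$. If $G$ is a $2$-edge-colored $n$-vertex graph and $\delta(G)\ge(3n-1)/4$, then one of $R$ and $B$ contains cycles of all lengths $3,4,\dots,2t+r$, or cycles of all even lengths $4,6,\dots,2t+2$.
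\end{theorem}

In both outcomes there is a monochromatic cycle on at least $2t+r$ vertices. This gives Conjecture~\ref{conj-cycle} for large graphs and, with $r=2$, Conjecture~\ref{conj-path}. Two examples from~\cite{BKLL} show where a proof has to be exact.

\medskip\noindent
\textbf{Example 1:} Join blue cliques of orders $2t+r$ and $t$ completely in red. No monochromatic cycle has more than $2t+r$ vertices.

\medskip\noindent
\textbf{Example 2:} Take a $4$-cycle with alternating colors and blow up each vertex into an arbitrarily colored $K_s$. Add two adjacent vertices, one joined to the four cliques in red and the other in blue. Here $n=4s+2$, the minimum degree is $(3n-2)/4$, and no monochromatic cycle has more than $n/2$ vertices.

\medskip
Our proof starts from the fact that every vertex has degree about $3n/8$ or more in some color. Split $V(G)$ accordingly into $A_R$ and $A_B$. Between these sets, take a largest red linear forest with ends in $A_R$ and a largest blue one with ends in $A_B$. If one of the two has at least $0.67n$ vertices, then we join its paths into cycles of all the required even lengths. The only obstacle is a separation of that color by one vertex, and then the other color has the cycles. This treatment of a cut vertex replaces the analysis in~\cite{BKLL} of the colorings close to Example~2. If both forests are smaller, then a single degree count shows that one of $A_R$ and $A_B$ has about $2n/3$ vertices. In that case we finish with theorems of Jackson and Bondy, much as in Section~5 of~\cite{BKLL}. We make no attempt to optimize the lower bound on $n$.

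Several ingredients have well-known precedents. Erd\H{o}s, Faudree, Schelp and Simonovits~\cite{EFSS} merged paths whose ends have degree at least $(n-1)/2$. Li, Ma and Ning~\cite{LMN} combined their lemma with paths alternating between vertices of high and low degree. Our switchings are a variant of P\'osa's rotations~\cite{Posa}, and we connect paths through a random reservoir, as R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} do. The balanced case of the first step of Lemma~\ref{cut} is due to Moon and Moser~\cite{MM}. Lemma~\ref{cycles} is close in spirit to the theorem of Gould, Haxell and Scott~\cite{GHS} on cycle lengths in graphs of linear minimum degree. None of the results mentioned in this paragraph is assumed below.

\section{Tools}

\subsection{Classical results}

Besides Menger's theorem and Chernoff's bound, we use the following results.

\begin{theorem}[Bondy~\cite{Bondy}]\label{bondy}
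Every Hamiltonian graph $H$ with more than $|H|^2/4$ edges is pancyclic.
\end{theorem}

\begin{theorem}[Bondy and Chv\'atal~\cite{BC}]\label{closure}
Let $u,v$ be non-adjacent vertices of $H$ with $\deg(u)+\deg(v)\ge|H|$. If $H+uv$ is Hamiltonian, then so is $H$.
\end{theorem}

\begin{theorem}[Entringer and Schmeichel~\cite{ES}]\label{es}
For $b\ge4$, every Hamiltonian bipartite graph with $2b$ vertices and more than $b^2/2$ edges has cycles of all even lengths from $4$ to $2b$.
\end{theorem}

\begin{theorem}[Jackson~\cite{Jackson}]\label{jackson}
A bipartite graph with parts $X$ and $Y$ has a cycle of length $2|X|$ if, for some integer $h$, all degrees in $X$ are at least $h$, $2\le|X|\le h$, and $|Y|\le2h-2$.
\end{theorem}

\begin{theorem}[K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}]\label{kst}
For fixed $s$, an $n$-vertex graph with no copy of $K_{s,s}$ has $o(n^2)$ edges.
\end{theorem}

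\subsection{Linear forests}

\begin{defn}
Let $A\subseteq V(H)$. An \emph{$A$-forest} is a linear forest $F\subseteq H$ such that every vertex of $V(F)\setminus A$ has two neighbors in $F$, both belonging to $A$.
\end{defn}

Thus all paths of an $A$-forest have their ends in $A$, and at least half of its vertices are in $A$. We need two operations.

\medskip\noindent
{\em Deletion.} Remove from an $A$-forest $F$ the vertices of a set $S$, and then every vertex outside $A$ that has lost a neighbor. What remains is an $A$-forest with at least $|F|-|S|-2|S\cap A|$ vertices. If $S$ consists of one end of a path, then at most two vertices are lost and the number of paths does not grow.

\medskip\noindent
{\em Switching.} Direct each path of a linear forest $F\subseteq H$, and let $L$ be the set of last vertices. Suppose that $v$ is the successor of $u$, and that $v$ is adjacent in $H$ to a vertex $x\in L$ on another path. Replacing $uv$ by $xv$ gives a directed linear forest on the same vertices, in which $u$ has replaced $x$ as a last vertex.

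\section{Main part of the proof of Theorem~\ref{main}}

From now on $n$ is sufficiently large and $d=(3n-1)/8$. We deduce the theorem from three lemmas on uncolored graphs, which are proved in Sections~\ref{sec-forest}--\ref{sec-cycles}.

The first lemma is an analogue of a familiar fact: if a maximum matching in a bipartite graph has $k$ edges, then two uncovered vertices on opposite sides have degree sum at most $k$.

\begin{lemma}\label{forest}
Let $H$ be a bipartite graph with parts $A$ and $A'$, and let $F$ be an $A$-forest in $H$ of maximum order. Put $k=|V(F)\cap A'|$, and let $L$ consist of one end of each path of $F$. Then $A\subseteq V(F)$, $|L|=|A|-k$, and the following hold.
\begin{enumerate}
\item[(i)] Every vertex outside $F$ has at most one neighbor in $L$.
\item[(ii)] If $X\subseteq L$, $Y\subseteq A'\setminus V(F)$ and $|X|=|Y|=s$, then $\sum_{v\in X\cup Y}\deg_H(v)\le s(k+1)+2|A'|$.
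\end{enumerate}
\end{lemma}

The second lemma deals with cut vertices. Its application is the only place where the exact value of the minimum degree matters.

\begin{lemma}\label{cut}
Let $H$ be a bipartite graph with parts $X$ and $Y$, where $4\le|X|\le|Y|$. Suppose that each vertex has at most $D$ non-neighbors in the opposite part, and that $|H|\ge4D+2$. Then $H$ has cycles of all even lengths from $4$ to $2|X|$.
\end{lemma}

The third lemma turns a large forest into cycles.

\begin{lemma}\label{cycles}
Let $H$ be an $n$-vertex graph and $A$ a set of vertices of degree at least $d$. Suppose that $H$ has an $A$-forest with at least $0.67n$ vertices, and that for every vertex $z$ the set $A\setminus\{z\}$ lies in one component of $H-z$. Then $H$ has cycles of all even lengths in $[4,2n/3+2]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Each vertex of $G$ is non-adjacent to at most $D=\lfloor(n-3)/4\rfloor$ other vertices. As $\delta(G)\ge2d$, we can split $V(G)$ into a set $A_R$ of vertices of red degree at least $d$ and a set $A_B$ of vertices of blue degree at least $d$; one of them may be empty. Let $F_R$ be an $A_R$-forest of maximum order in $R[A_R,A_B]$, and let $F_B$ be an $A_B$-forest of maximum order in $B[A_R,A_B]$. Define $k_R,L_R$ and $k_B,L_B$ for these forests as in Lemma~\ref{forest}.

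\medskip\noindent
\textbf{Case 1:} One of the forests, say $F_R$, has at least $0.67n$ vertices.

Lemma~\ref{cycles} gives red cycles of all even lengths up to $2t+2$, unless $A_R$ meets two components of $R-z$ for some vertex $z$. In that event both components have at least $d\ge t+1$ vertices. Hence $V(G)\setminus\{z\}$ splits into sets $X$ and $Y$, each of size at least $t+1$, with no red edge between them. Since $n-1\ge4D+2$, Lemma~\ref{cut} applied to $B[X,Y]$ gives blue cycles of all even lengths up to $2t+2$.

\medskip\noindent
\textbf{Case 2:} Both forests have fewer than $0.67n$ vertices.

Let $k=k_R+k_B$. Since $|F_R|+|F_B|=n+k$, we have $k<0.34n$. Suppose that both $A_R$ and $A_B$ have at least $k+20$ vertices. Then we can choose sets
\[
X\subseteq L_R\setminus V(F_B)\qquad\text{and}\qquad Y\subseteq L_B\setminus V(F_R)
\]
of size $20$. Adding the bounds of Lemma~\ref{forest}(ii) for the two colors, we get
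\[
10n<20(n-2D)\le\sum_{v\in X\cup Y}\deg_{G[A_R,A_B]}(v)\le20(k+2)+2n<8.8n+40,
\]
a contradiction. So we may assume that $|A_B|<k+20$, and therefore $|A_R|>0.66n-20$. Write $U=V(F_R)$. Then
\[
|U|<0.67n\qquad\text{and}\qquad |L_R|=2|A_R|-|U|>0.65n-40.
\]

Suppose first that $|U|<2t+r$, so that at least $t+1$ vertices lie outside $U$. By Lemma~\ref{forest}(i), each has at least $h=|L_R|-D-1$ blue neighbors in $L_R$. We have $t+1\le h$ and $|L_R|\le2h-2$. Applying Theorem~\ref{jackson} to $B[X,L_R]$ for sets $X\subseteq V(G)\setminus U$ of sizes $2,\dots,t+1$ yields blue cycles of all even lengths up to $2t+2$.

Now suppose that $|U|\ge2t+r$. It is enough to show that $R[U]$ is pancyclic. Every vertex of $A_R$ has degree at least $d-t\ge0.04n$ in $R[U]$. By Lemma~\ref{forest}(i), at most $t$ red edges join $L_R$ to $V(G)\setminus U$, so at most $33$ vertices of $L_R$ lie in more than $0.01n$ of these edges. Thus there is a set $M\subseteq L_R$ of at least $0.64n$ vertices whose degrees in $R[U]$ are at least $0.36n$. In particular, $R[U]$ has at least $0.1152n^2>|U|^2/4$ edges.

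Add to $R[U]$ all missing edges inside $M$, then those between $M$ and $A_R\setminus M$, and then the remaining ones inside $A_R$. When an edge is added, the degree sum of its ends is at least $0.68n-1>|U|$. The final graph is Hamiltonian, because the paths of $F_R$ cover $U$ and have their ends in the clique $A_R$. So $R[U]$ is Hamiltonian by Theorem~\ref{closure}, and pancyclic by Theorem~\ref{bondy}.
\end{proof}

\section{Proof of Lemma~\ref{forest}}\label{sec-forest}

A vertex of $A$ outside $F$ could be added as a one-vertex path, so $A\subseteq V(F)$. Each path has one more vertex in $A$ than in $A'$, so $|L|=|A|-k$. A vertex outside $F$ with two neighbors in $L$ could be used to join two paths, which proves~(i).

Direct each path towards its end in $L$. Let $T$ be the set of vertices with at least three neighbors in $L$. By~(i), $T\subseteq V(F)\cap A'$. Let $T^-\subseteq A\setminus L$ be the set of predecessors of the vertices of $T$.

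We claim that a vertex $y\notin V(F)$ cannot have two neighbors $u_1,u_2\in L\cup T^-$. Suppose it does. For $i=1,2$ in turn, if $u_i\notin L$, make $u_i$ a last vertex by a switching. Its successor $v_i$ has three neighbors in $L$, and we need to avoid at most two. One is the current last vertex of the path containing $v_i$. The other is $u_{3-i}$, if it lies in $L$, or else the vertex of $L$ used in the previous switching, if there was one. Now $u_1$ and $u_2$ are the last vertices of different paths. Joining them through $y$ gives a larger $A$-forest, which proves the claim.

Consequently, each vertex of $Y$ has degree at most $|A\setminus(L\cup T^-)|+1=k-|T|+1$. By the definition of $T$, the degrees in $X$ add up to at most $s|T|+2|A'|$. Together these bounds give~(ii).\qed

\section{Proof of Lemma~\ref{cut}}\label{sec-cut}

Let $b=|X|$. We first find a cycle of length $2b$. Suppose there is none, and add edges between $X$ and $Y$ for as long as this remains true. The resulting graph is not complete bipartite, so by maximality it has a path $x_1y_1\dots x_by_b$ with $x_i\in X$ and $y_i\in Y$.

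Put $Y'=Y\setminus\{y_1,\dots,y_{b-1}\}$. The neighborhoods of $x_1$ and $x_b$ in $Y'$ are disjoint and not both empty. Reversing the path $x_1y_1\dots x_b$ if necessary, we may assume that $x_1$ has at most $|Y'|/2$ neighbors in $Y'$ and that $x_b$ has a neighbor $y\in Y'$. For each $i<b$, one of $x_1y_i$ and $x_iy$ is a non-edge, since otherwise $x_1\dots x_i\,y\,x_b\dots y_i\,x_1$ is a cycle of length $2b$. Counting the non-neighbors of $x_1$ and of $y$ gives the contradiction
\[
2D\ge b-1+\frac{|Y'|}2=\frac{|H|-1}2>2D.
\]

So the original graph $H$ has a cycle $C$ of length $2b$. Since $|Y|\ge2D+1$, it also has more than $b|Y|/2$ edges. If $H[V(C)]$ has more than $b^2/2$ edges, then Theorem~\ref{es} applies. Otherwise some $y\in Y\setminus V(C)$ has more than $b/2$ neighbors. Label $X$ as $x_1,\dots,x_b$ along $C$, with indices modulo $b$. For each $1\le j<b$, the pigeonhole principle gives an $i$ such that $y$ is adjacent to both $x_i$ and $x_{i+j}$. Then $y$ and the arc of $C$ from $x_i$ to $x_{i+j}$ form a cycle of length $2j+2$.\qed

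\section{Proof of Lemma~\ref{cycles}}\label{sec-cycles}

We need two preliminary lemmas. The first reduces a forest to a bounded number of paths.

\begin{lemma}\label{merge}
Let $H$ be a graph with at most $n$ vertices, $A$ a set of vertices of degree at least $0.37n$, and $m\le0.67n$ a positive integer. If $H$ has an $A$-forest with at least $m$ vertices, then it has one with $m$ or $m+1$ vertices and at most $30$ paths.
\end{lemma}

\begin{proof}
Among the $A$-forests with at least $m$ vertices, choose $F$ with the least number $p$ of paths and, subject to this, the fewest vertices. Deleting an end shows that $|F|\le m+1$. Direct the paths, let $L$ be the set of last vertices, and let $T$ be the set of vertices with at least two neighbors in $L$.

A vertex of $T$ lying outside $F$ or in $L$ would allow us to join two paths. So every $u\in T$ has a successor $v$ in $F$. If $v\in T$, then we can switch $uv$ to $xv$ for some $x\in L$, and join $u$ to a neighbor in $L\setminus\{x\}$. This again gives an $A$-forest with fewer paths. Hence $v\notin T$, and so $|T|\le|F|/2\le0.336n$. Therefore
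\[
0.37np\le\sum_{x\in L}\deg_H(x)\le p|T|+n\le0.336np+n,
\]
which gives $p\le30$.
\end{proof}

For the rest of the section, $H$ and $A$ are as in Lemma~\ref{cycles}. In particular, $|A|\ge0.335n$. A {\em link} is a path of length $2$ or $4$ in $H$. The next lemma divides almost all of $A$ into at most two classes, within which there are many links.

\begin{lemma}\label{classes}
There are disjoint sets $A_1,A_2\subseteq A$ with $|A_1|\ge|A_2|$ and $|A_1|+|A_2|\ge|A|-4\sqrt n$, and a linear forest $Q\subseteq H$ with an even number of edges, such that the following hold.
\begin{enumerate}
\item[(Q1)] Either $A_2$ and $Q$ are empty, or the components of $Q$ are two paths from $A_1$ to $A_2$ and possibly one edge inside $A_1$ or inside $A_2$.
\item[(Q2)] At most six vertices of $A_1\cup A_2$ lie on $Q$, and each of the others has at most six neighbors on~$Q$.
\item[(Q3)] Any two vertices of the same $A_i$ are joined by at least $\sqrt n$ internally disjoint links with no inner vertex on $Q$.
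\item[(Q4)] If $Q$ is nonempty, then $H$ has cycles of all even lengths in $[4,|Q|+200]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set {\em linked} if any two of its vertices are joined by at least $\sqrt n$ internally disjoint links. If $A$ has a linked subset of size at least $|A|-4\sqrt n$, take it as $A_1$, with $A_2$ and $Q$ empty. So assume that it has no such subset.

Then some $x,y\in A$ are not joined by $\sqrt n$ internally disjoint links. Let $Z$ consist of $x$, $y$ and the vertices of a maximal family of internally disjoint links between them, so $|Z|\le3\sqrt n+2$. By maximality, no vertex outside $Z$ has two neighbors in $N(x)\setminus Z$ and also two in $N(y)\setminus Z$. Thus we can split $A\setminus Z$ into two classes: the vertices of one have at most one neighbor in $N(x)\setminus Z$, and those of the other have at most one in $N(y)\setminus Z$. Two vertices of the same class have at least
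\begin{equation}\label{codegree}
2(d-1)-(n-d+|Z|)\ge n/9
\end{equation}
common neighbors. Name the classes $A_1$ and $A_2$ so that $|A_1|\ge|A_2|$. As $A_1$ is linked, our assumption gives $|A_2|\ge2$.

By the hypothesis of Lemma~\ref{cycles} and Menger's theorem, there are two disjoint paths $Q_1,Q_2$ from $A_1$ to $A_2$. Choose them so that $Q_0=Q_1\cup Q_2$ has the least possible order $q$. Then only their ends lie in $A_1\cup A_2$. Also, a vertex of $A_1\cup A_2$ that is not on $Q_{3-j}$ has at most two neighbors on $Q_j$, or else $Q_j$ could be replaced by a shorter path. It follows that each vertex of
\[
A^*=(A_1\cup A_2)\setminus V(Q_0)
\]
has at most four neighbors on $Q_0$. Since each $Q_j$ contains only one vertex of each class, it also follows that any two vertices of the same class have at most four common neighbors on $Q_0$.

As $|A^*|\ge|A|-4\sqrt n$, the set $A^*$ is not linked. By~\eqref{codegree}, some $u\in A^*\cap A_1$ and $v\in A^*\cap A_2$ have fewer than $\sqrt n$ common neighbors, so $|N(u)\cup N(v)|>0.74n$. This has two consequences. First, $q\le0.26n+8$. Second, $N(u)\cup N(v)$ meets $A^*$, so there is an edge $e$ inside $A^*$.

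If $q$ is even, let $Q=Q_0$. If $q$ is odd, let $Q$ be $Q_0$ together with $e$. In the latter case $e$ lies inside a class, since otherwise it could replace the longer of $Q_1$ and $Q_2$. In both cases $Q$ has an even number of edges and satisfies (Q1) and (Q2). It satisfies (Q3) because two vertices of the same class have at least $n/9-6$ common neighbors outside $Q$.

For (Q4), we claim that any two vertices of $A^*\cap A_1$ have at least $q+n/10$ common neighbors. If $q\le6$, this follows from~\eqref{codegree}. If $q>6$, then by the minimality of $q$, no vertex of $A^*\cap A_1$ has a common neighbor with $v$ outside $Q_0$. So each such vertex has at most four neighbors in $N(v)\cup V(Q_0)$, a set of size at least $d+q-4$. Two of them therefore have at least $2(d-4)-(n-d-q+4)\ge q+n/10$ common neighbors, as claimed.

Now let $\ell\in[4,q+202]$ be even. Since $\ell/2<0.14n<|A^*\cap A_1|$, we can arrange $\ell/2$ vertices of $A^*\cap A_1$ in a cyclic order. By the claim, we can greedily insert a new common neighbor between each two consecutive ones. This gives a cycle of length $\ell$.
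\end{proof}

\begin{proof}[Proof of Lemma~\ref{cycles}]
Take $A_1$, $A_2$ and $Q$ from Lemma~\ref{classes}, and fix an even $\ell\in[4,2n/3+2]$. Since $|A_1|>n/6$, (Q2) shows that at least $n^2/40$ edges of $H-V(Q)$ meet $A_1$. By Theorem~\ref{kst}, these edges contain a copy $K$ of $K_{200,200}$. Every edge of $K$ meets $A_1$, so one side of $K$ lies in $A_1$. If $\ell\le|Q|+200$, then $K$ or (Q4) provides a cycle of length $\ell$. So assume that
\[
m=\ell-|Q|-200\ge1.
\]
We will build a slightly shorter even cycle and then lengthen it inside $K$.

\medskip\noindent
{\em The reservoir.} Put each vertex outside $Q\cup K$ into a set $W$ independently with probability $n^{-1/10}$. For any two vertices of the same class, at least $\sqrt n-400$ of the links in (Q3) have no inner vertex in $K$. Each of these has all its inner vertices in $W$ with probability at least $n^{-3/10}$, independently of the others. By Chernoff's bound and a union bound, we can fix $W$ so that $|W|\le2n^{9/10}$ and any two vertices of the same class are joined by $200$ internally disjoint links with all inner vertices in $W$.

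\medskip\noindent
{\em The forest.} Let $S=V(Q)\cup V(K)\cup W\cup(A\setminus(A_1\cup A_2))$, so that $|S|=|Q|+o(n)$. By (Q2), $|S\cap A|=o(n)$, and every vertex of $A\setminus S$ has degree at least $d-o(n)\ge0.37n$ in $H-S$. Deleting $S$ from the given $A$-forest leaves an $(A\setminus S)$-forest with at least $0.67n-|Q|-o(n)\ge m$ vertices. By Lemma~\ref{merge}, $H-S$ has an $(A\setminus S)$-forest $F_0$ with $m$ or $m+1$ vertices and at most $30$ paths.

\medskip\noindent
{\em Parity.} A path with both ends in $A_1\cup A_2$ is {\em crossing} if its ends lie in different classes. Its {\em type} is the vector in $\mathbb F_2^2$ that records the parity of its length and whether it is crossing. Types add up when paths are concatenated. The vertices of $A$ divide the paths of $F_0$ into segments of length $1$ or $2$. As $\mathbb F_2^2$ has dimension two, the sum of the types of all segments equals the sum of the types of at most two of them. Remove the edges and inner vertices of these at most two segments. We obtain a nonempty $(A\setminus S)$-forest $F$ with at most $32$ paths and $m-2\le|F|\le m+1$. The types of its paths sum to zero, so $F$ has an even number of edges and an even number of crossing paths.

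\medskip\noindent
{\em The cycle.} Let $P$ be a path of length $2$ in $K$ with both ends in $A_1$. The linear forest $F\cup Q\cup P$ has between $2$ and $36$ paths. By (Q1), an even number of them are crossing, and this number is positive unless $A_2$ is empty. Arrange the paths cyclically as follows: the non-crossing paths with ends in $A_1$, one crossing path, the non-crossing paths with ends in $A_2$, and the remaining crossing paths. (If $A_2$ is empty, only the first group is present.) Traverse the crossing paths in alternating directions, starting from $A_1$. Then each path ends in the class where the next one begins.

Join consecutive paths greedily by internally disjoint links through $W$. This is possible since at most $3\cdot36<200$ vertices of $W$ are ever used. The result is an even cycle $C$ that meets $K$ only in $P$, and
\[
\ell-199\le|F|+|Q|+3\le|C|\le|F|+|Q|+3+108<\ell.
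\]
The ends of $P$ are joined in $K$ by paths of all even lengths from $2$ to $398$. Replacing $P$ by the one of length $2+\ell-|C|$ gives a cycle of length $\ell$.
\end{proof}

\end{document}
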